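# A short proof of derived biduality in natural characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schneider and Sorensen proved that an unbounded complex of smooth mod $p$ representations of a $p$-adic Lie group is reflexive if and only if it is globally admissible. We give a short proof. Its only non-elementary input is the classical fact that the cohomology ring, with trivial coefficients, of a torsion-free $p$-adic analytic pro-$p$ group is a Poincaré duality algebra.

## 1. Introduction

Let $G$ be a $p$-adic Lie group of dimension $d$, let $k$ be any field of characteristic $p$, and let $U\subseteq G$ be any torsion-free open pro-$p$ subgroup. All representations are smooth and defined over $k$. Write $D(G)$ and $D(U)$ for the unbounded derived categories, and $E^*$ for the linear dual of a vector space $E$. For a complex $V$, write $h^i(V)$ for its cohomology representations, and put
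$$[X,Y]=\operatorname{Hom}_{D(U)}(X,Y),\qquad H^i(U,V)=[k,V[i]].$$

Fix an injective resolution $k\to\mathcal J$ over $G$. The derived smooth dual $\mathbb DV=R\underline{\operatorname{Hom}}(V,k)$ is the complex of smooth vectors in $\operatorname{Hom}_k^\bullet(V,\mathcal J)$. The biduality morphism is
$$\eta_V:V\to\mathbb D\mathbb DV,\qquad \eta_V(v)(f)=(-1)^{|v||f|}f(v).$$

**Theorem.** *For every $V\in D(G)$ the following are equivalent.*

- (a) *$\eta_V$ is an isomorphism in $D(G)$.*
- (b) *$V$ is globally admissible, that is, $\dim_kH^i(U,V)<\infty$ for all $i\in\mathbb Z$.*
- (c) *There exists some isomorphism $V\cong\mathbb D\mathbb DV$ in $D(G)$.*

### Previous work

The equivalence of (a) and (b) is the main theorem of Schneider and Sorensen [SS]. It is Proposition 4.5 of the preprint and Theorem 4.5 of the published version, and it follows Kohlhaase's work on higher smooth duals [Ko]. Their proof has three ingredients.

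1. Poincaré duality with arbitrary smooth coefficients is taken from Verdier's appendix to [Se2]. It is extended to unbounded complexes by the theory of way-out functors [Ha, I.7].
2. The fact that $H^*(U,-)$ detects isomorphisms is deduced from Schneider's equivalence between $D(G)$ and the derived category of a differential graded Hecke algebra [Sc2, Theorem 9]. It can also be proved directly [Sc2, Proposition 5].
3. A diagram computation shows that two applications of Poincaré duality turn $H^i(U,\eta_V)$ into $(-1)^{i(d-i)}$ times the biduality map of the vector space $H^i(U,V)$.

I know of no other proof of the full theorem. Heyer and Mann [HM] prove a general biduality theorem for suave objects, using $\infty$-categorical six-functor formalisms. Bhatia [Bh] recently showed that globally admissible complexes have admissible cohomology representations, using Krause's minimal K-injective resolutions [Kr, Appendix B]. This gives another proof of ingredient 2, but the biduality theorem is quoted there from [SS].

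### What is new

The contribution is the proof, and condition (c) is a by-product. As in [SS], we test $\eta_V$ on $U$-cohomology. The three ingredients change as follows.

1. Verdier's theorem and way-out functors are not used. Yoneda's lemma, applied to one bounded resolution of $k$, reduces duality for all unbounded complexes to duality for trivial coefficients (Lemma 2).
2. Detection of isomorphisms is proved by splitting off one injective summand in one degree (Lemma 1). This needs no Hecke algebra and no general existence theorem for unbounded resolutions. The same lemma completes the reduction in the previous item.
3. The diagram computation is not needed. The map $H^i(U,\eta_V)$ is injective for a formal reason, so it suffices to count dimensions.

The techniques have antecedents. Lemma 1 is a one-degree form of the minimal complex argument of [Kr, Bh]. Representing the dual of a cohomology functor is the idea behind Verdier's dualizing complex and Brown–Comenetz duality; compare also [DGI]. Combining the identity $\mathbb D\eta\circ\eta_{\mathbb D}=\mathrm{id}$ with a finiteness argument is a device from commutative algebra, used for a result of Foxby in [AIL, 2.2–2.3].

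Sections 2–4 contain the whole proof. Section 5 recovers the comparison with admissible complexes. The Hecke equivariance results of [SS, §2] are a separate topic and are neither used nor reproved.

### The classical input

Let $A^n=H^n(U,k)=[k,k[n]]$. Multiplication in $A^\bullet$ is composition, which agrees up to sign with the cup product.

> **(L)** The algebra $A^\bullet$ is finite-dimensional and vanishes in degrees above $d$. There is an isomorphism $t:A^d\to k$ such that the pairing $A^{d-n}\times A^n\to k$, $(a,b)\mapsto t(ab)$, is perfect for every $n$.

For $k=\mathbb F_p$ this is due to Lazard and Serre [La, V.2.5.8], [Se1]; see [Se2, I.4.5]. The general case follows from $H^*(U,k)=H^*(U,\mathbb F_p)\otimes_{\mathbb F_p}k$. The proof in [SS] also relies on (L).

## 2. A bounded resolution

Recall that a complex $I$ is *K-injective* if $\operatorname{Hom}^\bullet_U(X,I)$ is acyclic for every acyclic $X$. In that case $[X,I]=h^0\operatorname{Hom}_U^\bullet(X,I)$ for every $X$. Bounded-below complexes of injectives are K-injective, and K-injective complexes are stable under shifts and cones.

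For a vector space $E$, let $C(E)$ be the space of locally constant functions $U\to E$, with $U$ acting by right translation. Its invariants are the constants $E$. For a representation $M$ of $U$ there are natural isomorphisms
$$\operatorname{Hom}_U(M,C(E))\cong\operatorname{Hom}_k(M,E),\qquad M\otimes C(E)\cong C(M\otimes E).\tag{1}$$
The first is evaluation at $1$, and it shows that $C(E)$ is injective. The second sends $m\otimes f$ to the function $u\mapsto um\otimes f(u)$.

Since $U$ is pro-$p$, every nonzero representation has a nonzero invariant vector. Applying this to kernels gives:

> $(*)$ A map of $U$-representations that is injective on invariants is injective.

By (1) and $(*)$, a linear retraction $M\to M^U$ gives an embedding $M\hookrightarrow C(M^U)$ that is bijective on invariants. Iterating with cokernels, we get an injective resolution
$$0\to M\to C(E^0)\to C(E^1)\to\cdots.\tag{2}$$
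The maps $C(E^j)\to C(E^{j+1})$ vanish on invariants, so $E^j=H^j(U,M)$. For $M=k$ this is a resolution $k\to J$ with $J^j=C(A^j)$. By (L), it lies in degrees $0,\dots,d$.

Let $V$ be any complex of $U$-representations. The map $V\to V\otimes J$ is a quasi-isomorphism, because $k\to J$ is a $k$-linear homotopy equivalence. By (1), each complex $V\otimes J^j\cong C(V\otimes A^j)$ is K-injective and has injective terms. The same holds for $V\otimes J$, which is built from these by finitely many shifts and cones. Therefore
$$H^i(U,V)=h^i\big((V\otimes J)^U\big),\tag{3}$$
naturally in $V$.

## 3. Two lemmas

**Lemma 1.** *For $V\in D(U)$ and $i\in\mathbb Z$, the representation $h^i(V)$ is a quotient of a representation $M$ with $M^U\cong H^i(U,V)$. In particular, $H^i(U,V)=0$ implies $h^i(V)=0$, and a morphism in $D(U)$ that is bijective on $H^*(U,-)$ is an isomorphism.*

*Proof.* Let $I=V\otimes J$, with differential $\partial$, and let $B\subseteq Z\subseteq I^i$ be the coboundaries and cocycles. Put $E=\partial\big((I^{i-1})^U\big)$. Then $h^i(V)=Z/B$, and $H^i(U,V)=Z^U/E$ by (3).

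Choose a linear section $E\to(I^{i-1})^U$ of $\partial$. As $I^{i-1}$ is injective, this extends to an equivariant map $s:C(E)\to I^{i-1}$. The composite $\partial s:C(E)\to Z$ is the identity on $E$, so it is injective by $(*)$. It splits because $C(E)$ is injective. Hence its cokernel $M$ satisfies $M^U=Z^U/E$. The image of $\partial s$ lies in $B$, so $M$ surjects onto $Z/B$.

If $H^i(U,V)=0$, then $M^U=0$, so $M=0$ and $h^i(V)=0$. For the last assertion, apply this to the cone of the morphism. $\square$

**Lemma 2.** *There are isomorphisms $[V,k[i]]\cong H^{d-i}(U,V)^*$, natural in $V\in D(U)$.*

*Proof.* Put $W^{-j}=C\big((A^j)^*\big)$. For a single representation $M$, (1) gives natural isomorphisms
$$\operatorname{Hom}_U(M,W^{-j})\cong(M\otimes A^j)^*\cong\big((M\otimes J^j)^U\big)^*.$$
The right-hand sides form the complex $\operatorname{Hom}_k^\bullet((M\otimes J)^U,k)$. By Yoneda's lemma, its differential comes from a differential on $W$. This makes $W$ a bounded complex of injectives.

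Apply these isomorphisms to the terms of a complex $V$. Since $J$ is bounded, only finite sums occur in each total degree, and we obtain
$$\operatorname{Hom}_U^\bullet(V,W)\cong\operatorname{Hom}_k^\bullet\big((V\otimes J)^U,k\big).$$
Taking $h^0$ and using (3) gives
$$\theta_V:[V,W]\xrightarrow{\ \sim\ }[k,V]^*.$$
This is natural for chain maps, and hence for all morphisms in $D(U)$.

Let $\tau:k[d]\to W$ be the morphism with $\theta_{k[d]}(\tau)=t$. By naturality, the composite
$$A^{d-n}=[k[n],k[d]]\xrightarrow{\ \tau\circ-\ }[k[n],W]\xrightarrow{\ \theta\ }(A^n)^*$$
sends $a$ to the functional $b\mapsto t(ab)$. By (L), it is bijective for every $n$. The first arrow is $H^{-n}(U,\tau)$, so $\tau$ is an isomorphism by Lemma 1. Consequently
$$[V,k[i]]=[V[d-i],k[d]]\cong[V[d-i],W]\cong H^{d-i}(U,V)^*.\qquad\square$$

## 4. Proof of the theorem

Restriction from $G$ to $U$ preserves injectives, since it has the exact left adjoint $k[G]\otimes_{k[U]}-$. So $\mathcal J$ is also an injective resolution of $k$ over $U$. The tensor–Hom adjunction gives
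$$\operatorname{Hom}_U^\bullet(X,\mathbb DV)=\operatorname{Hom}_U^\bullet(X\otimes V,\mathcal J).$$
If $X$ is acyclic, so is $X\otimes V$. Thus $\mathbb DV$ is K-injective over $U$. Taking $X=k$ and applying Lemma 2, we get
$$H^i(U,\mathbb DV)=[V,k[i]]\cong H^{d-i}(U,V)^*,\tag{4}$$
naturally in $V$. Using this twice gives
$$H^i(U,\mathbb D\mathbb DV)\cong H^i(U,V)^{**}.\tag{5}$$
We use (5) only as an equality of dimensions.

**(b) ⇒ (a).** We have $\mathbb D(\eta_V)\circ\eta_{\mathbb DV}=\mathrm{id}_{\mathbb DV}$, since
$$\eta_{\mathbb DV}(f)\big(\eta_V(v)\big)=(-1)^{|f||v|}\,\eta_V(v)(f)=f(v).$$
Hence $H^{d-i}(U,\mathbb D\eta_V)$ is surjective. By (4), this map is the transpose of $H^i(U,\eta_V)$, which is therefore injective. By (b) and (5), the source and target of $H^i(U,\eta_V)$ have the same finite dimension. So it is bijective for all $i$, and $\eta_V$ is a quasi-isomorphism by Lemma 1.

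**(a) ⇒ (c)** is trivial.

**(c) ⇒ (b).** Let $E=H^i(U,V)$. By (c) and (5), $E\cong E^{**}$. Suppose $E$ had an infinite basis $S$. Then $E^*=k^S$ would contain $k\otimes_{\mathbb F_p}\mathbb F_p^S$, which has dimension $2^{|S|}$. This gives $\dim E^{**}\ge\dim E^*>\dim E$, a contradiction. $\blacksquare$

## 5. Admissible complexes

Let $D(G)^a$ be the category of globally admissible complexes. Let $D_{adm}(G)$ consist of the complexes $V$ for which every $h^i(V)$ is admissible, meaning that its invariants under each open subgroup are finite-dimensional. Let $D^b_{adm}(G)$ be its bounded part.

The same arguments recover the known relations between these categories. The inclusion $D(G)^a\subseteq D_{adm}(G)$ below is due to Bhatia [Bh], and the other statements are due to [SS].

**Corollary.**

1. *$D(G)^a$ does not depend on $U$, and $\mathbb D$ is an involutive anti-equivalence of it.*
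2. *$D(G)^a=D_{adm}(G)$.*
3. *A complex $V$ lies in $D^b_{adm}(G)$ if and only if $\bigoplus_iH^i(U,V)$ is finite-dimensional. The functor $\mathbb D$ preserves $D^b_{adm}(G)$.*

Parts 2 and 3 need one more classical theorem of Lazard: the ring $k[[U]]=C(k)^*$ is noetherian (see [Sc1, Theorem 33.4]).

*Proof.* Part 1 follows from the theorem and (4).

Suppose $M$ is a $U$-representation with $\dim M^U=n<\infty$. Then $M$ embeds in $C(k)^n$. So $M$ is admissible and $M^*$ is finitely generated over $k[[U]]$. If $N$ is a quotient of $M$, then $N^*\subseteq M^*$ is finitely generated, and so is its quotient $(N^U)^*$. The ring acts on this last module through $k$, so $N^U$ is finite-dimensional. Thus quotients of $M$ are admissible. By induction every term of (2) is admissible, so every $H^j(U,M)$ is finite-dimensional.

Lemma 1 now shows that $h^i(V)$ is admissible if $H^i(U,V)$ is finite-dimensional, and zero if $H^i(U,V)$ is zero. This gives one direction of each of parts 2 and 3.

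Conversely, the double complex $(V^a\otimes J^j)^U$ lies in the strip $0\le j\le d$, and each functor $(-\otimes J^j)^U$ is exact by (1). Hence there is a convergent spectral sequence $H^j(U,h^a(V))\Rightarrow H^{a+j}(U,V)$. It gives
$$\dim H^i(U,V)\le\sum_{j=0}^d\dim H^j\big(U,h^{i-j}(V)\big),$$
which proves the other direction of both parts. The last assertion of part 3 follows from (4). $\square$

## References

- **[AIL]** L. Avramov, S. Iyengar, J. Lipman, *Reflexivity and rigidity for complexes, I. Commutative rings*, Algebra Number Theory 4 (2010), 47–86.
- **[Bh]** H. Bhatia, *Admissibility of unbounded complexes of smooth representations*, arXiv:2611.16167 (2026).
- **[DGI]** W. Dwyer, J. Greenlees, S. Iyengar, *Duality in algebra and topology*, Adv. Math. 200 (2006), 357–402.
- **[Ha]** R. Hartshorne, *Residues and Duality*, Lecture Notes in Math. 20, Springer, 1966.
- **[HM]** C. Heyer, L. Mann, *6-functor formalisms and smooth representations*, arXiv:2410.13038 (2024).
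- **[Ko]** J. Kohlhaase, *Smooth duality in natural characteristic*, Adv. Math. 317 (2017), 1–49.
- **[Kr]** H. Krause, *The stable derived category of a noetherian scheme*, Compos. Math. 141 (2005), 1128–1162.
- **[La]** M. Lazard, *Groupes analytiques $p$-adiques*, Publ. Math. IHÉS 26 (1965).
- **[Sc1]** P. Schneider, *$p$-Adic Lie Groups*, Grundlehren 344, Springer, 2011.
- **[Sc2]** P. Schneider, *Smooth representations and Hecke modules in characteristic $p$*, Pacific J. Math. 279 (2015), 447–464.
- **[SS]** P. Schneider, C. Sorensen, *Duals in natural characteristic*, arXiv:2202.01800. Published as *Duals and admissibility in natural characteristic*, Represent. Theory 27 (2023), 30–50.
- **[Se1]** J.-P. Serre, *Sur la dimension cohomologique des groupes profinis*, Topology 3 (1965), 413–420.
- **[Se2]** J.-P. Serre, *Cohomologie galoisienne*, Lecture Notes in Math. 5, Springer, with an appendix by J.-L. Verdier.
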